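\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\nn}{\mathsf n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\ud}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tour}{tour}
\DeclareMathOperator{\tsp}{tsp}

\title{Beyond the Square Root for the Universal Traveling Salesman:\\
Buffon's Needle on a Bent Floor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A salesman orders the points of the $N\times N$ grid once and for all, and
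then visits any requested subset in this order. By what factor can his path
exceed the shortest one? For the best order, this factor is known to lie
between $(\log N/\log\log N)^{1/6}$ and $\log N/\log\log N$, up to
constants. Even for a fixed order on the whole unit square, the best known
lower bound stops just short of the square root of the logarithm. We show
that the square root cannot be attained: every order on the grid loses a
factor $c\,(\log N)^{0.5001}$ on some subset, with $c>0$ absolute. The proof
converts the order into a decreasing sequence of metrics by counting
crossings with randomly shifted parallel lines, as in Buffon's needle
problem. Straight lines then give only the exponent $1/2$, because the
metrics may develop corners whose direction changes from place to place. We
overcome this by bending the lines so that they follow the corners. The
exact exponent is not determined.
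\end{abstract}

\section{Introduction}

The space-filling curve heuristic of Platzman and Bartholdi \cite{PB}
replaces the traveling salesman problem by a sorting problem. One fixes a
total order $\prec$ on the plane, and any finite set $S$ is visited in
increasing order. Let $\tour(S)$ be the Euclidean length of the resulting
path and $\tsp(S)$ that of a shortest path through $S$. For the order
induced by the Sierpi\'nski curve, their ratio is $O(\log|S|)$ \cite{PB},
and this is tight for that order \cite{BG}.

The \emph{universal traveling salesman problem} asks for the best order. On
the grid $\mathcal G_N=\{0,\dots,N-1\}^2$, it concerns
$$
\rho(\prec)=\max_{S\subset\mathcal G_N,\ |S|\geq2}\ \frac{\tour(S)}{\tsp(S)},
\qquad \rho_N=\min_\prec\ \rho(\prec).
$$
Bertsimas and Grigni \cite{BG} conjectured that a logarithmic loss is
unavoidable, and this holds for hierarchical orders \cite{EaM}. For general
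orders on the grid the conjecture is false, and the state of the art reads
as follows.

\begin{proposition}[Hajiaghayi, Kleinberg, Leighton \cite{HKL};
Christodoulou, Sgouritsa \cite{CS}]
For $N$ large,
$$
c\,\Big(\frac{\log N}{\log\log N}\Big)^{1/6}\ \leq\ \rho_N\ \leq\
C\,\frac{\log N}{\log\log N}.
$$
\end{proposition}

More recently, Kravaris \cite{Kr} proved that every order on $[0,1]^2$ loses
a factor $c_\prec\sqrt{\log n/\log\log n}$ on some set of $n$ points, with a
constant depending on the order. He points out that his proof does not
improve the bound on $\rho_N$, and he explains heuristically why $1/2$ is a
barrier for his method. Is this barrier real, in the sense that some order
achieves $(\log N)^{1/2+o(1)}$? Our main result says that it is not.

\begin{proposition}
\label{prop:main}
There is an absolute constant $c>0$ such that, for all $N\geq2$,
$$
\rho_N\ \geq\ c\,(\log N)^{0.5001}.
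$$
\end{proposition}

Restricting an order to a grid with $\lfloor\sqrt n\rfloor^2$ points also
improves the bound of \cite{Kr}, and removes its dependence on the order.

\begin{corollary}
For every order on $[0,1]^2$ and every $n\geq2$, some set $S$ of at most $n$
points has $\tour(S)\geq c\,(\log n)^{0.5001}\tsp(S)>0$, with $c>0$ absolute.
\end{corollary}

Our averaging steps resemble the observation behind the quantized
Johnson--Lindenstrauss Lemma of Jacques \cite{Ja}. Adding a uniform dither
before quantizing amounts to shifting at random a floor of equispaced
parallel joints. The expected number of joints met by a needle is then
\emph{exactly} proportional to its projected length, however coarse the
floor. We use a similar count to compare the tour with any nearly straight
curve, and to cut curves into pieces without bias. We also
average over joints that are the level curves
of a monotone function. This freedom is what carries us past the square
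root.

The contributions of this paper are the following.

\smallskip
\noindent\textbf{(C1)} An order of small ratio yields a decreasing sequence
of almost Euclidean metrics, each of which has a shortcut at its own scale
near every point.

\smallskip
\noindent\textbf{(C2)} We build floors that follow the corners of these
metrics across many scales, and show by an area argument that they rarely
need to be rebuilt.

\smallskip
\noindent\textbf{(C3)} Combining the two bounds the length of the sequence,
which proves Prop.~\ref{prop:main}.

\smallskip
Several ingredients have ancestors. Collecting backtracks of the order at
many scales goes back to \cite{BG,HKL,Kr}. Finding one by turning around a
circle is close to an argument recalled in \cite{EM}. Lemma~\ref{lem:metric}
uses a stopping argument of John--Nirenberg type. Lemma~\ref{lem:flat} is a
form of quantitative metric differentiation \cite{Ki,AS}.
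Lemma~\ref{lem:area} is a Hamilton--Jacobi version of the minimality of flat
discs for the Holmes--Thompson area \cite{BI,Iv}, whose proof also applies
Stokes' formula to an ordered family of distance functions. We prove the
versions we need.

Sec.~\ref{sec:disc} discusses the mechanism. Sec.~\ref{sec:metrics}
constructs the metrics. Secs.~\ref{sec:straight} and~\ref{sec:bent} treat
straight and bent floors, and the latter ends with the proof of
Prop.~\ref{prop:main}. Appendix~\ref{sec:flat} proves the differentiation
lemma.

\paragraph*{Conventions:} The letters $c,C$ and the symbol $O(\cdot)$ stand
for absolute constants. We write $|\cdot|$ for the Euclidean norm, the length
of a curve, or the Lebesgue measure. The mean of $f$ over a set $Q$ is
$\av f_Q$. Derivatives of convex functions are right derivatives. Given a
sufficiently small $\eta>0$ and an integer $L\leq\eta^{-4000}$, we set
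\begin{gather*}
w=\eta^{15},\qquad w'=\eta^{12},\qquad \zeta=\eta^{40},\qquad
\epsilon=\eta^{2000}=\zeta^{50},\qquad \Gamma=\lceil\epsilon^{-10}\rceil,\\
r_j=\Gamma^{4j+4},\qquad T_j=\Gamma r_j,\qquad S_j=\Gamma^2r_j .
\end{gather*}
Errors $O(1/\Gamma)$ remain negligible after summation over the $L$ levels.
Until the final proof, $N=r_{L+2}$. A \emph{square of level $j$} is a cell of
the lattice $S_j\Z^2$, and $Q_j(x)$ is the one containing $x$. The symbols
$\E$ and $\Prob$ refer to a uniform point of $\R^2/N\Z^2$.

\section{Discussion}
\label{sec:disc}

This section is informal and is not used in the proofs. Suppose that
$\rho(\prec)\ll1/\epsilon$. We give a curve a discount $\epsilon r_j$
whenever the order has a robust local maximum along it at scale $r_j$. The
discounts cannot cancel more than a small part of the length, for otherwise
the vertices of the curve would have a long tour. On the other hand, every
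point has a direction in which a new discount is available. Bounding the
number $L$ of scales in terms of $\epsilon$ therefore bounds $\rho_N$ from
below. We distinguish three regimes.

\paragraph*{(a) The square root regime} A straight line whose direction is
within $\epsilon$ of the available one can always afford the detour. Each
scale thus lowers the mean cost of a line by about $\epsilon^2$. This gives
$L=O(\epsilon^{-2})$ and the exponent $1/2$.

\paragraph*{(b) Light directions} At most places, the discounted metric
looks like a norm. If the derivative of this norm varies by at most $\eta$
around the available direction, detours are cheaper by a factor $\eta$, and
$1/\eta$ times more lines benefit. This can happen at only
$O(\eta\epsilon^{-2})$ scales.

\paragraph*{(c) Heavy directions} Otherwise the norm nearly has a corner in
that direction. The corner may wander with the position and the scale, so
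that no straight line keeps up with it. We use instead a bent floor whose
joints follow it within a narrow angle $w$. Up to powers of $\eta$, such a
floor is exhausted after $w^2\epsilon^{-2}$ scales. An area shows that only
$1/w$ successive floors are needed, and the product is again smaller than
$\epsilon^{-2}$.

\section{From an order to a sequence of metrics}
\label{sec:metrics}

Fix an order on $\mathcal G_N$ of ratio $\rho$, and assume throughout that
\begin{equation}
\label{eq:hyp}
\epsilon\rho\leq c_0
\end{equation}
for a small absolute constant $c_0>0$. Our goal is to prove
$L\leq C\eta\epsilon^{-2}$. Extend the order to $\Z^2$ by tiling with
translates of $\mathcal G_N$ and ordering the tiles lexicographically. The
extension is invariant under $N\Z^2$. A set $S$ of diameter less than $N$
meets at most four tiles, so that
\begin{equation}
\label{eq:tiles}
\tour(S)\leq(4\rho+3)\tsp(S)\leq7\rho\,\tsp(S).
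\end{equation}

\subsection{Routes and ridges}

A \emph{$0$-route} is a polygonal line with vertices in $\Z^2$, and its cost
is its length. Suppose that $(j-1)$-routes and their costs are defined. For
each unordered pair $x,x'\in\Z^2$, select a cheapest $(j-1)$-route between
them, invariantly under $N\Z^2$. If $r_j/2\leq|x-x'|\leq5r_j$, we call it the
\emph{$j$-piece} $(x,x')$. Mark one occurrence of its $\prec$-smallest
vertex. The piece \emph{descends} towards the endpoint that is nearer to the
mark along the route, ties being broken once and for all.

A \emph{ridge of level $j$} is a concatenation of two $j$-pieces $(a,b)$ and
$(b,c)$ that both descend away from $b$. A \emph{$j$-route} is a
concatenation of lattice segments and of ridges of levels at most $j$. The
ridges \emph{of} a route are those of this concatenation and, recursively,
those of their pieces. We regard them as intervals of the arc length
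parameter, so any two are nested or do not overlap. The \emph{bonus} of a
route is the sum of $r_i$ over its ridges, $i$ being the level of the ridge.
Its \emph{cost} is its length minus $\epsilon$ times its bonus. Finally,
$d_j(x,x')$ is the least cost of a $j$-route from $x$ to $x'$.

\subsection{Counting crossings}

\begin{lemma}
\label{lem:metric}
For $0\leq j\leq L$, cheapest $j$-routes exist, and $d_j$ is a metric with
$$
0.99\,|x-x'|\leq d_j(x,x')\leq|x-x'|.
$$
Moreover $d_j\leq d_{j-1}$, and
$d_j(a,c)\leq d_{j-1}(a,b)+d_{j-1}(b,c)-\epsilon r_j$ for every ridge
$(a,b,c)$ of level $j$.
\end{lemma}

\begin{proof}
Let $\kappa\leq10^{-3}$ be a small absolute constant. We prove two claims by
induction.
\begin{itemize}
\item[(A$_j$)] Every $j$-route $\gamma$ has bonus at most
$\kappa|\gamma|/\epsilon$.
\item[(B$_j$)] Every cheapest $j$-route $\gamma$ with endpoints at distance at
most $5r_{j+1}$ has bonus at most $\kappa|\gamma|/(2\epsilon)$.
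\end{itemize}
The lemma follows from (A$_j$) and the definitions. Both claims are trivial
for $j=0$. A ridge of level $j$ has length at least $r_j$, so (B$_{j-1}$) and
(A$_{j-1}$) imply (A$_j$). It remains to deduce (B$_j$) from (A$_j$).

\emph{Geometry.} Let $\gamma$ be as in (B$_j$). The cost of $\gamma$, of each
of its ridges and of each of their pieces is at most the distance between
the corresponding endpoints, since a segment could otherwise be substituted.
By (A$_j$), each of these arcs has a chord at least $1-\kappa$ times its
length. In particular, a ridge of level $i$ has length at most $11r_i$, and
any of its subarcs exceeds its own chord by at most $11\kappa r_i$.

Consider a ridge $(a,b,c)$ of level $i$, and let $p\preceq p'$ be the marked
vertices of its two pieces. Its \emph{core} is the part of the piece of $p'$
lying between $1/8$ and $3/8$ of the length of this piece, starting from $b$.
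A point $x$ of the core lies between $p$ and $p'$ along the ridge, at arc
distance at least $r_i/16$ from both. If $\kappa$ is small, the angle $pxp'$
therefore exceeds $5\pi/6$. Fix the three directions making angles $\pi/3$,
$\pi/2$ and $2\pi/3$ with the chord of $\gamma$. For at least two of them,
the line through $x$ strictly separates $p$ from $p'$.

\emph{Few points lie in many cores.} Let $S$ be the vertex set of $\gamma$
and $K=\lceil500\rho\rceil$. Suppose that $x$ lies in $K$ cores. The
corresponding ridges are nested, each one lying in the piece that carries
the core of the previous one. Their marked vertices thus satisfy
$$
p_1\preceq p_1'\preceq p_2\preceq p_2'\preceq\cdots .
$$
The portions of the tour of $S$ from $p_k$ to $p'_k$ consequently have no
common edge. Hence, in one of the three directions, the line through $x$
meets at least $2K/3$ edges of the tour.

Fix this direction and parametrize lines by their offset. By Buffon's count,
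the integral over the offset of the number of edges met is at most
$\tour(S)$, which is at most $7\rho|\gamma|$ by \eqref{eq:tiles}. So the set
$U$ of offsets with at least $2K/3$ edges has
$|U|\leq21\rho|\gamma|/(2K)$.

The tangent of $\gamma$ is within $\pi/6$ of its chord except on a part of
length at most $8\kappa|\gamma|$. Off this part, the offset increases at
speed at least $1/2$. Also, a line is crossed forwards at most once more than
backwards. The points of $\gamma$ with offset in $U$ thus have total length at
most $2(|U|+8\kappa|\gamma|)+8\kappa|\gamma|$. Summing over the three
directions, the points lying in $K$ cores have total length at most
$(63\rho/K+72\kappa)|\gamma|\leq|\gamma|/4$.

\emph{Conclusion.} Call a ridge \emph{deep} if it is contained in $K$ cores.
The maximal deep ridges have total length at most $|\gamma|/4$. By (A$_j$),
deep ridges contribute at most $\kappa|\gamma|/(4\epsilon)$ to the bonus.

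The middle third of a core of level $i$ has length at least $r_i/24$, and a
ridge of lower level that meets it is contained in the core. So a point lies
in at most $K$ middle thirds belonging to ridges that are not deep. These
ridges contribute at most $24K|\gamma|$, which is at most
$\kappa|\gamma|/(4\epsilon)$ by \eqref{eq:hyp}.
\end{proof}

We extend $d_j$ and the notion of piece to points of $\R^2$ by rounding
coordinates down. The triangle inequality and periodicity are preserved, and
$d_j(x,x')\leq|x-x'|+2$.

The \emph{type at $b$} of a piece $(b,c)$ records whether or not it descends
towards $b$. We say that $b$ is \emph{decided} at level $j$ if all $j$-pieces
from $b$ to the boundary of $b+[-r_j,r_j]^2$ have the same type at $b$.
Otherwise, walking around this boundary, we find a point $c(b)$ on it such
that \emph{both} types are realized by endpoints within distance $1$ of
$c(b)$. We choose $c(b)-b$ to be periodic and to depend only on the rounding
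of $b$.

\subsection{Local norms}

At most places and levels, the metrics are close to norms. The next lemma is
proved in Appendix~\ref{sec:flat}.

\begin{lemma}
\label{lem:flat}
One can attach to each square $Q$ of level $1\leq j\leq L$ a sublinear
function $0\leq\nn_Q\leq|\cdot|$, and to each $\ell\in\{\epsilon r_j,r_j\}$ a
periodic Borel set of \emph{$(j,\ell)$-flat} points, with the following
properties. If $x$ is $(j,\ell)$-flat, then $B(x,\ell/\zeta)\subset Q=Q_j(x)$
and
$$
|d_{j-1}(x',x'')-\nn_Q(x''-x')|\leq\zeta\ell
\qquad\text{for all }x',x''\in B(x,\ell/\zeta).
$$
Moreover, for either choice of $\ell$,
$\ \sum_j\Prob(x\text{ is not $(j,\ell)$-flat})\leq\zeta^{-20}$.

Let $u$ have a periodic gradient and be $C$-Lipschitz on each square of level
$j_*$. The same statement holds for $j\leq j_*$ with $u(x'')-u(x')$ in place
of $d_{j-1}(x',x'')$ and $\av{\nabla u}_Q\cdot(x''-x')$ in place of
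$\nn_Q(x''-x')$. We then speak of flatness \emph{for $u$}.
\end{lemma}

We say that $b$ is \emph{regular} at level $j$ if it is $(j,r_j)$-flat, and
if $b$ and all points of a fixed $\epsilon r_j$-net of the boundary of
$b+[-r_j,r_j]^2$ are $(j,\epsilon r_j)$-flat. Regularity for $u$ is defined
likewise. The net has $O(1/\epsilon)$ points, so in both cases
\begin{equation}
\label{eq:irregular}
\textstyle\sum_j\Prob(b\text{ is not regular at level }j)\leq
C\epsilon^{-1}\zeta^{-20}.
\end{equation}

\section{Straight floors}
\label{sec:straight}

Write points as $x=(t,y)$ and call $t$ the time. We treat the undecided
points for which $c(b)$ lies on the right side of its square, that is,
\begin{equation}
\label{eq:right}
c(b)=b+r_j(1,v),\qquad |v|\leq1 .
\end{equation}
The other three sides are handled by rotating the coordinates.

\subsection{Collecting the shortcuts}

Let $\gamma(t)=(t,g(t))$ with $g$ $4$-Lipschitz, and put
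$\phi_j(\gamma,t)=d_j(\gamma(t),\gamma(t+T_j))/T_j$. Cutting $\gamma$ along a
uniformly dithered grid of times of step $T_j$ gives, for $t<t'$,
\begin{equation}
\label{eq:cut}
\textstyle d_j(\gamma(t),\gamma(t'))\leq\int_t^{t'}\phi_j(\gamma,s)\,\ud s+CT_j .
\end{equation}

\begin{definition}
Let $r=r_j$. The curve $\gamma$ has an \emph{opportunity} of level $j$ at
time $s$ if there are points $b,c$ within $r/10$ of $\gamma(s),\gamma(s+r)$,
respectively, such that the $j$-pieces $(\gamma(s-r),b)$ and $(b,c)$ have the
same type at $b$, and
$$
\textstyle d_{j-1}(\gamma(s-r),b)+d_{j-1}(b,c)+d_{j-1}(c,\gamma(s+2r))
\leq\int_{s-r}^{s+2r}\phi_{j-1}(\gamma,s')\,\ud s'+\frac14\epsilon r .
$$
\end{definition}

A \emph{floor} is a $C$-Lipschitz function $Y$ such that $\partial_yY$ is
bounded below by a positive number and $|\partial_tY|\leq4\,\partial_yY$. Its
level curves, the \emph{joints}, are $4$-Lipschitz graphs over time. Let
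$\gamma_x$ be the joint through $x=(t,y)$. We define
$$
\sigma_Y=(\partial_yY,-\partial_tY),\qquad
\cC_j(Y,Q)=\av{\,\phi_j(\gamma_x,t)\,\partial_yY(x)\,}_Q .
$$
The vector $\sigma_Y$ is $\partial_yY$ times the velocity of $\gamma_x$.
Since $\partial_yY\,\ud t\,\ud y=\ud t\,\ud z$ with $z=Y$, integrating against
$\partial_yY$ means integrating along the joints $\{Y=z\}$ with a uniform
dither $z$.

\begin{lemma}
\label{lem:chain}
Let $Y$ be a floor and $Q$ a square of level at least $j$. Let $O\subset Q$
be a measurable set of points $x=(t,y)$ such that $\gamma_x$ has an
opportunity of level $j$ at time $t$. Then
$$
\cC_j(Y,Q)\leq\cC_{j-1}(Y,Q)-\frac{\epsilon}{12|Q|}\int_O\partial_yY+\frac C\Gamma .
$$
\end{lemma}

\begin{proof}
Fix a joint $\gamma$ and an interval $[t,t+T_j]$. Let $\tau$ be the time that
$\gamma$ spends in $O$ during this interval. A dithered grid of step $3r$
contains on average at least $\tau/(3r)-1$ such times in
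$[t+r,t+T_j-2r]$. Choose a dither giving $k\geq\tau/(3r)-1$ of them.

Refine the grid to step $r$, and join the corresponding points of $\gamma$ by
$j$-pieces, using $b$ and $c$ at the $k$ selected opportunities. Orient each
piece in its direction of descent. The orientation changes at least $k$ times
along the chain, so the chain contains at least $(k-1)/2$ ridges, no two of
which share a piece. By Lemma~\ref{lem:metric} and \eqref{eq:cut},
$$
\textstyle T_j\,\phi_j(\gamma,t)\leq\int_t^{t+T_j}\phi_{j-1}
+\frac14k\epsilon r-\frac12(k-1)\epsilon r+\frac{CT_j}\Gamma
\leq\int_t^{t+T_j}\phi_{j-1}-\frac{\epsilon\tau}{12}+\frac{CT_j}\Gamma .
$$
Now integrate over $t$ and $z$. The points within distance $CT_j$ of
$\partial Q$ form a proportion $O(1/\Gamma)$ of $Q$.
\end{proof}

\subsection{Light directions}

Put $f_Q(v)=\nn_Q(1,v)$, a convex and $1$-Lipschitz function. A slope
$v\in[-1,1]$ is \emph{light} for $Q$ if
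$$
f_Q'(v+2w)-f_Q'(v-2w)\leq\eta,
$$
and \emph{heavy} otherwise. A regular point $b$ satisfying \eqref{eq:right}
is called light or heavy at level $j$ according to the status of $v$ for
$Q_j(b)$.

\begin{lemma}
\label{lem:light}
$\sum_j\Prob(b\text{ is decided or light at level }j)\leq C\eta\epsilon^{-2}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the line of slope $v'$ through $b=\gamma(s)$. If $b$ is
decided and $|v'|\leq1$, then $\gamma$ has an opportunity at time $s$, with
$c=\gamma(s+r)$, by \eqref{eq:cut}.

Suppose that $b$ is light and $|v'-v|\leq\lambda:=\epsilon/(20\eta)$. Then
$c(b)=\gamma(s+r)+(0,h)$ with $|h|\leq\lambda r$. Let $\ell=\lambda r/w$ and
$x_\pm=\gamma(s+r\pm\ell)$. As $\ell\ll\epsilon r/\zeta$, the three points
$x_\pm,c(b)$ lie in the ball of a $(j,\epsilon r)$-flat point of the net.
With $Q=Q_j(b)$, going from $x_-$ to $x_+$ through $c(b)$ has an extra
$d_{j-1}$-cost of at most
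$$
\ell\,\big[f_Q(v'+h/\ell)+f_Q(v'-h/\ell)-2f_Q(v')\big]+3\zeta\epsilon r
\leq\eta|h|+3\zeta\epsilon r\leq\epsilon r/10 .
$$
Moving $c(b)$ by at most $1$, we can give the outgoing piece the same type at
$b$ as the incoming one. By \eqref{eq:cut}, $\gamma$ again has an opportunity
at time $s$.

Apply Lemma~\ref{lem:chain} to $Y=y-v't$ on the squares of level $L$. Average
over these squares, integrate over $|v'|\leq2$ and sum over $j$. Since
$0\leq\cC_j\leq C$, the sum in the statement is at most
$C/(\epsilon\lambda)$.
\end{proof}

\section{Bent floors}
\label{sec:bent}

\subsection{A monotone area}

For a sublinear function $0\leq\nn\leq|\cdot|$, define
$$
\tilde f_\nn(v)=\max\{\nn(1,v),\,v^2-9\},\qquad
H_\nn(q)=\sup_v\,\big(qv-\tilde f_\nn(v)\big),\qquad
\cA(\nn)=\int_{-8}^8H_\nn(q)\,\ud q .
$$
The convex function $\tilde f_\nn$ equals $\nn(1,v)$ for $|v|\leq3$ and
$v^2-9$ for $|v|\geq4$. Hence $H_\nn(\pm8)=25$, and $H_\nn$ is $4$-Lipschitz
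on $[-8,8]$. We abbreviate $\tilde f_{\nn_Q}$ and $H_{\nn_Q}$ to $\tilde f_Q$
and $H_Q$, and put $a_j=\E\,\cA(\nn_{Q_j(x)})$.

A level $j$ is \emph{good} if $\Prob(x\text{ is not $(j,r_j)$-flat})\leq\zeta$.
All but $\zeta^{-21}$ levels are good. Fix two good levels $j_-<j_+$.

\paragraph*{The medium} To each $x$, attach $\nn_{Q_{j_-}(x)}$ if $x$ is
$(j_-,r_{j_-})$-flat, and the Euclidean norm otherwise. Let $\nn_x$ be the
average of these functions over the unit disc around $x$. It depends on $x$
in a Lipschitz way, and
\begin{equation}
\label{eq:bottom}
|\E\,\cA(\nn_x)-a_{j_-}|\leq C\zeta .
\end{equation}
For every Lipschitz curve $\gamma$ from $x'$ to $x''$,
\begin{equation}
\label{eq:medium}
\textstyle d_{j_--1}(x',x'')\leq\int\nn_{\gamma}(\dot\gamma)+C\zeta|\gamma|+Cr_{j_-}.
\end{equation}
Indeed, before the averaging, cut $\gamma$ into arcs of length $r_{j_-}$. On
an arc containing a flat point, the attached functions all dominate the same
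$\nn_Q$, and we use flatness and sublinearity. On any other arc we use
$d_{j_--1}\leq|\cdot|+2$. Averaging over translates of $\gamma$ gives
\eqref{eq:medium}. Integrating it over the joints of a floor, we obtain, for
any square $Q$ of level above $j_-$,
\begin{equation}
\label{eq:upper}
\cC_{j_-}(Y,Q)\leq\av{\nn_x(\sigma_Y)}_Q+C\zeta .
\end{equation}

\paragraph*{An ordered family} Let $m$ be a power of $2$ with
$\zeta^{-1/2}\leq m<2\zeta^{-1/2}$, and let $p_i=-8+16i/m$ for
$0\leq i\leq m$. Cut the plane into time slabs of duration $T=r_{j_+}$.
Every square of level below $j_+$ lies in one slab. Taking the time origin at
the start of a slab, define for $t\geq0$
$$
u_i(t,y)=\inf\Big\{p_i\,g(0)+\int_0^t\tilde f_{\nn_{(s,g(s))}}(\dot g(s))\,\ud s
\ :\ g\text{ Lipschitz},\ g(t)=y\Big\}.
$$
When working on a square, we always use the functions of its own slab. Their
gradients are periodic, and $u_0=-8y-25t$, $u_m=8y-25t$.

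For $p_i<p_k$, the difference $u_k-u_i$ is nondecreasing in $y$. To see this,
let $y<y'$, and take nearly optimal curves for $u_i(t,y)$ and $u_k(t,y')$. If
they meet, exchange their final portions. If they do not, their starting
points are in increasing order, and we exchange $p_i$ and $p_k$. Both cases
give $u_k(t,y)+u_i(t,y')\leq u_i(t,y)+u_k(t,y')$.

It follows that $|\partial_yu_i|\leq8$. By dynamic programming, $u_i$ is also
$C$-Lipschitz in $t$. We use the standard fact that such a value function
satisfies the Hamilton--Jacobi equation wherever it is differentiable
\cite{CaS}. Thus, almost everywhere, $q_i=\partial_yu_i$ and
$h_i=-\partial_tu_i$ satisfy
$$
-8=q_0\leq q_1\leq\dots\leq q_m=8,\qquad h_i=H_{\nn_x}(q_i).
$$
The points $(q_i,h_i)$ form a polygon inscribed in the graph of $H_{\nn_x}$.
Its $i$-th edge has width $\mu_i=q_{i+1}-q_i$ and a slope $v_i\in[-4,4]$. Let
$k_i\geq0$ be the area between this edge and the graph, and put
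$$
W_i=u_{i+1}-u_i,\qquad \sigma_i=\sigma_{W_i}=\mu_i(1,v_i),\qquad
D_i=q_ih_{i+1}-q_{i+1}h_i .
$$
Note that $D_i\,\ud t\wedge\ud y=\ud u_i\wedge\ud u_{i+1}$. The trapezoid
rule gives
\begin{equation}
\label{eq:trap}
\textstyle\cA(\nn_x)+\sum_ik_i=200-\frac12\sum_iD_i .
\end{equation}
If $\mu_i>0$, the edge lies on the line $q\mapsto qv_i-D_i/\mu_i$. By
concavity, this line exceeds $H_{\nn_x}$ by at most $2k_i/\mu_i$. By Legendre
duality, therefore,
\begin{equation}
\label{eq:edge}
\mu_i\,\tilde f_{\nn_x}(v_i)\leq D_i+2k_i .
\end{equation}

\begin{lemma}
\label{lem:area}
For good levels $j_-<j_+$, we have
$\ a_{j_-}+\E\sum_ik_i\leq a_{j_+}+C\sqrt\zeta$.
\end{lemma}

\begin{proof}
Tile the slabs periodically by rectangles $R=[0,T]\times I$, with $|I|$ at
most $T/(2\zeta)$ and comparable to it. Those containing no
$(j_+,T)$-flat point form a proportion at most $\zeta$. Let $R$ contain one,
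and let $Q\supset R$ be its square of level $j_+$. Write
$$
u_i=l_i+e_i,\qquad l_i=p_iy-tH_Q(p_i).
$$
Then $e_0=e_m=0$, $e_i(0,\cdot)=0$ and $|e_i|\leq CT$ on $R$.

A nearly optimal curve for $u_i(T,y)$ has $\int(\dot g^2-8|\dot g|)\leq CT$,
hence length $O(T)$. Let $v$ be its mean slope. Its action is at least
$T(v^2-9)$ by Jensen's inequality. It is also at least $Tf_Q(v)-C\zeta T$, by
\eqref{eq:medium}, the inequality $d_{j_+-1}\leq d_{j_--1}$ and flatness.
Therefore $e_i(T,y)\geq-C\zeta T$ on $I$.

For $0<i<m$, set $G_i=\frac12(l_{i+1}-l_{i-1}+u_{i+1}-u_{i-1})$. These
functions satisfy $\partial_yG_i\geq0$ and $\sum_i\partial_yG_i\leq32$, and
$$
\sum_{i=0}^{m-1}\ud u_i\wedge\ud u_{i+1}
=\sum_{i=0}^{m-1}\ud l_i\wedge\ud l_{i+1}+\sum_{i=1}^{m-1}\ud e_i\wedge\ud G_i .
$$
By Stokes' formula,
$$
\sum_i\int_R\ud e_i\wedge\ud G_i
=\sum_i\int_I(e_i\,\partial_yG_i)(T,y)\,\ud y+O(mT^2)\ \geq\ -Cm\zeta|R| .
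$$
So the mean over $R$ of the right side of \eqref{eq:trap} is at most its value
for the family $(l_i)$, plus $Cm\zeta$. That value is a trapezoid sum for
$H_Q$, and is at most $\cA(\nn_Q)+C/m$. Average over $R$ and use
\eqref{eq:bottom}.
\end{proof}

In particular, the bounded sequence $a_j$ is nondecreasing on good levels, up
to $C\sqrt\zeta\ll\eta w$. Group the good levels according to the integer
part of $(\eta w)^{-1}\max\{a_i:i\leq j,\ i\text{ good}\}$. This produces at
most $C/(\eta w)$ \emph{blocks} of consecutive good levels, on each of which
$a_j$ varies by at most $2\eta w$.

Until the final proof, we fix a block with at least three levels, and take
for $j_-$ and $j_+$ its extreme levels. By Lemma~\ref{lem:area},
\begin{equation}
\label{eq:caps}
\textstyle\E\sum_ik_i\leq C\eta w .
\end{equation}

\subsection{A floor along every corner}

Let $j$ be a level of the block with $j_-<j<j_+$. A square $Q$ of level $j$
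is \emph{smooth} if all but a proportion $\zeta$ of its points are
$(j,r_j)$-flat, both for the metric and for all the $u_i$. By
Lemma~\ref{lem:flat}, except for at most $\zeta^{-23}$ levels of the block,
\begin{equation}
\label{eq:smooth}
\Prob(Q_j(x)\text{ is not smooth})\leq\zeta .
\end{equation}

On a smooth square, every floor satisfies
\begin{equation}
\label{eq:lower}
\cC_{j-1}(Y,Q)\geq\nn_Q(\av{\sigma_Y}_Q)-C\zeta .
\end{equation}
Indeed, at a flat point $x=(t,y)$, flatness and \eqref{eq:cut} give
$$
\textstyle\nn_Q(\gamma_x(t+r_j)-x)\leq\int_t^{t+r_j}\phi_{j-1}(\gamma_x,s)\,\ud s+2\zeta r_j .
$$
Multiply by $\partial_yY/r_j$, average over $Q$, and use the sublinearity of
$\nn_Q$.

For a dyadic interval $A\subset\{0,\dots,m-1\}$, let $W_A,\mu_A,\sigma_A$ be
the sums of $W_i,\mu_i,\sigma_i$ over $i\in A$.

\begin{definition}
The interval $A$ is \emph{open} on a smooth square $Q$ if
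$$
\av{\mu_A}_Q\geq\eta^2\qquad\text{and}\qquad
\av{\nn_x(\sigma_A)}_Q-\nn_Q(\av{\sigma_A}_Q)\leq w' .
$$
\end{definition}

The second condition says that the level curves of $W_A$ have little to gain
between the levels $j_-$ and $j$.

\begin{lemma}
\label{lem:open}
Suppose that \eqref{eq:smooth} holds at level $j$. Then all but a proportion
$C\eta$ of the squares $Q$ of level $j$ are smooth and have the following
property. For each slope $v$ that is heavy for $Q$, some dyadic interval $A$
is open on $Q$ and satisfies $|\av{\nabla W_A}_Q\cdot(1,v)|\leq w'/2$.
\end{lemma}

\begin{proof}
Let $Q$ be smooth, and let a bar denote the mean over $Q$. Let $\Pi$ be the
piecewise affine function on $[-8,8]$ with vertices $(\bar q_i,\bar h_i)$.
Its $i$-th edge lies over an interval $E_i$ of length $\bar\mu_i$ and has a
slope $\hat v_i\in[-4,4]$, with $\bar\sigma_i=\bar\mu_i(1,\hat v_i)$. Edges of
length zero reduce to points and are ignored. The line supporting the edge is
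$$
\Pi_i(q)=q\hat v_i-\hat D_i/\bar\mu_i,\qquad
\hat D_i=\bar q_i\bar h_{i+1}-\bar q_{i+1}\bar h_i .
$$

\emph{Step 1: $\Pi$ is close to $H_Q$.} Tile $Q$ by squares of side $r_j$. On
one that contains a flat point, each $u_i$ is within $\zeta r_j$ of an affine
function of gradient $\av{\nabla u_i}_Q$. Stokes' formula on these small
squares gives $|\bar D_i-\hat D_i|\leq C\zeta$. Put
$s_i=2\bar k_i+C\zeta$, with $C$ large enough. By \eqref{eq:edge},
\begin{equation}
\label{eq:avedge}
\av{\nn_x(\sigma_i)}_Q\leq\av{\mu_i\tilde f_{\nn_x}(v_i)}_Q\leq\hat D_i+2\bar k_i+C\zeta .
\end{equation}
Apply \eqref{eq:lower}, Lemma~\ref{lem:chain} with $O=\emptyset$, and
\eqref{eq:upper} to the floor $W_i+\zeta y$. This gives
$$
\bar\mu_if_Q(\hat v_i)\leq\av{\nn_x(\sigma_i)}_Q+C\zeta .
$$
Moreover, $\bar\mu_i(\hat v_i^2-9)\leq\av{\mu_i\tilde f_{\nn_x}(v_i)}_Q$ by
Jensen's inequality. Hence $\bar\mu_i\tilde f_Q(\hat v_i)\leq\hat D_i+s_i$,
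that is,
\begin{equation}
\label{eq:line}
\Pi_i(q)\leq H_Q(q)+s_i/\bar\mu_i\qquad\text{for all }q .
\end{equation}
In particular, $\int(\Pi-H_Q)_+\leq\sum_is_i$. On the other hand, by
\eqref{eq:trap},
$$
\textstyle\int\Pi=200-\frac12\sum_i\hat D_i\geq\av{\cA(\nn_x)}_Q-Cm\zeta .
$$
Combining the two estimates,
$$
\textstyle\theta_Q:=\sum_is_i+\int|\Pi-H_Q|\ \leq\
6\sum_i\bar k_i+\cA(\nn_Q)-\av{\cA(\nn_x)}_Q+C\sqrt\zeta .
$$
By \eqref{eq:bottom}, \eqref{eq:caps}, \eqref{eq:smooth} and the definition of
a block, the mean of $\theta_Q\mathbf 1_{\{Q\text{ smooth}\}}$ is at most
$C\eta w$. By Markov's inequality, all but a proportion $C\eta$ of the squares
are smooth with $\theta_Q\leq w$. Fix such a square.

\emph{Step 2: choice of $A$.} Let $v$ be heavy. By Legendre duality, there is
an interval of length $\eta$ inside $[-1,1]$ on which $|H_Q'-v|\leq2w$. Let
$K$ be its middle third. For $q\in K\cap E_i$, apply \eqref{eq:line} at
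$q\pm\eta/3$, the sign being that of $\hat v_i-v$. We get
$$
|\hat v_i-v|\leq2w+\tfrac3\eta\big(|\Pi(q)-H_Q(q)|+s_i/\bar\mu_i\big).
$$
Integrating over $K$ yields $\sum_i|K\cap E_i|\,|\hat v_i-v|\leq4w/\eta$.

If $|K\cap E_i|\geq\eta/9$ for some $i$, take $A=\{i\}$. Otherwise, the
intervals $E_i$ contained in $K$ have total length at least $\eta/9$. Their
indices split into at most $2\log_2m$ dyadic intervals, and we take for $A$
the one with the largest $\bar\mu_A$. In both cases,
$$
\textstyle\bar\mu_A\geq\eta^2,\qquad
\Sigma:=\sum_{i\in A}\bar\mu_i|\hat v_i-v|\leq Cw/\eta^2=C\eta w' .
$$
Also $|\av{\nabla W_A}_Q\cdot(1,v)|\leq\Sigma\leq w'/2$.

\emph{Step 3: $A$ is open.} We have
$$
\textstyle\hat D_i=\int_{E_i}(q\hat v_i-\Pi(q))\,\ud q
\leq\bar\mu_i\tilde f_Q(\hat v_i)+\int_{E_i}|\Pi-H_Q| .
$$
The function $\tilde f_Q$ is $8$-Lipschitz on $[-4,4]$ and equals $f_Q$ at
$v$. So \eqref{eq:avedge} and sublinearity give
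$\av{\nn_x(\sigma_A)}_Q\leq\bar\mu_Af_Q(v)+8\Sigma+\theta_Q$. Since
$\nn_Q(\bar\sigma_A)\geq\bar\mu_Af_Q(v)-\Sigma$, the difference is at most
$9\Sigma+w\leq w'$.
\end{proof}

\subsection{Heavy directions}

Let $j$ be a level of the block with $j_-<j<j_+$. We say that $A$
\emph{serves} $b$ at level $j$ if $b$ satisfies \eqref{eq:right} and is regular
for all the $u_i$, and if $A$ is open on $Q=Q_j(b)$ with
$|\av{\nabla W_A}_Q\cdot(1,v)|\leq w'/2$.

\begin{lemma}
\label{lem:heavy}
Summing over the levels of the block,
$$
\textstyle\sum_j\Prob(b\text{ is served by some interval at level }j)\leq
C\eta^{17}\epsilon^{-2}.
$$
\end{lemma}

\begin{proof}
Fix $A$, and let $Q$ be a maximal square on which $A$ is open, say of level
$j_0$. Put $Y=W_A+w'y$ and consider the tilted floors
$$
Y_\alpha=Y-\alpha t,\qquad|\alpha|\leq3w' .
$$
These are floors, because $|\partial_tW_A|\leq4\mu_A$. We have
$|\sigma_{Y_\alpha}-\sigma_A|\leq4w'$. So \eqref{eq:upper}, \eqref{eq:lower}
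and openness give
\begin{equation}
\label{eq:budget}
\cC_{j_-}(Y_\alpha,Q)-\cC_{j_0-1}(Y_\alpha,Q)\leq Cw' .
\end{equation}

Suppose that $A$ serves $b\in Q$ at a level $j<j_0$. Write $r=r_j$,
$\delta=\epsilon r/50$ and $s$ for the time of $b$. Let $I$ and $I'$ be the
segments of constant time and of length $2\delta$ centered at $b$ and $c(b)$.

Flatness at scale $r$ gives $|Y(c(b))-Y(b)|\leq(\frac32w'+2\zeta)r$. Hence
$|Y(c')-Y(b')|\leq3w'r$ for all $b'\in I$ and $c'\in I'$. The joint of
$Y_\alpha$ through $b'$ passes through $c'$ for
$$
\alpha=\big(Y(c')-Y(b')\big)/r\in[-3w',3w'] .
$$
This joint has an opportunity of level $j$ at time $s$. Indeed, replace $b'$
by $b$, and replace $c'$ by a point within distance $1$ of $c(b)$ that gives
the required type. By \eqref{eq:cut}, the extra cost is at most
$4\delta+CT_{j-1}\leq\epsilon r/4$.

Flatness at scale $\epsilon r$ shows that $Y$ increases by at least
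$2\delta\eta^2-2\zeta\epsilon r\geq\delta\eta^2$ along each of $I$ and $I'$.
So every $b'\in I$ has an opportunity for a set of $\alpha$ of measure at least
$\delta\eta^2/r$.

Let $P_j$ be the proportion of $Q$ that is served by $A$ at level $j$. Let
$O_{j,\alpha}$ be the set of points $b'$ obtained above for the tilt $\alpha$.
At each time, the served points are covered by segments $I$, and we can extract
a disjoint subfamily whose length is a constant fraction of their measure.
Consequently,
$$
\int_{-3w'}^{3w'}\frac1{|Q|}\int_{O_{j,\alpha}}\partial_yY\ \ud\alpha\ \geq\
c\,\eta^4\epsilon\,P_j .
$$
Sum Lemma~\ref{lem:chain} over $j_-<j<j_0$, use \eqref{eq:budget}, and
integrate over $\alpha$. Including the level $j_0$, which adds at most $1$, we
obtain
$$
\textstyle\sum_{j\leq j_0}P_j\leq1+Cw'^2\eta^{-4}\epsilon^{-2}\leq
C\eta^{20}\epsilon^{-2}.
$$

Finally, the maximal squares on which $A$ is open are disjoint and have
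$\av{\mu_A}_Q\geq\eta^2$. They therefore cover a proportion at most
$\eta^{-2}\,\E\mu_A$ of the torus. Since $\sum_A\mu_A=16(1+\log_2m)$, these
proportions add up to at most $\eta^{-3}$.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Prop.~\ref{prop:main}]
Assume \eqref{eq:hyp}. We bound
$\sum_j\Prob(b\text{ is heavy at level }j)$, recalling that there are at most
$C\eta^{-16}\leq\zeta^{-1}$ blocks.

Discard the levels that are not good, the two extreme levels of each block,
and the levels where \eqref{eq:smooth} fails. These number at most
$C\zeta^{-24}$. By \eqref{eq:irregular}, the points that are not regular for
some $u_i$ contribute at most $C\epsilon^{-1}\zeta^{-22}$. Both quantities are
below $\epsilon^{-3/2}$. The exceptional squares of Lemma~\ref{lem:open}
contribute at most $C\eta L$. Every remaining heavy point is served by some
interval, and Lemma~\ref{lem:heavy} bounds their contribution by
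$C\eta^{-16}\eta^{17}\epsilon^{-2}$. Thus
$$
\textstyle\sum_j\Prob(b\text{ is heavy at level }j)\leq C\eta\epsilon^{-2}+C\eta L .
$$
At each level, every point is irregular, or decided, or light or heavy for one
of the four sides of its square. Adding \eqref{eq:irregular} and
Lemma~\ref{lem:light} gives $L\leq C\eta\epsilon^{-2}+C\eta L$. For small
$\eta$, we conclude that
$$
L\leq C\eta\epsilon^{-2}=C\eta^{-3999}.
$$

Now let $N$ be any large integer. Choose
$$
\eta=(\log N)^{-1/3999.2},\qquad L=\lceil\eta^{-3999.1}\rceil .
$$
Then $\log r_{L+2}\leq CL\log(1/\eta)\leq\log N$, so any order on
$\mathcal G_N$ restricts to the grid of side $r_{L+2}$ without increasing its
ratio. This value of $L$ violates the last bound, so \eqref{eq:hyp} fails.
Therefore
$$
\rho_N\geq c_0/\epsilon=c_0(\log N)^{2000/3999.2}\geq c_0(\log N)^{0.5001}.
$$
Bounded values of $N$ are covered by $\rho_N\geq1$.
\end{proof}

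\section{Conclusion}

We have shown that no order on the planar grid has ratio
$(\log N)^{1/2+o(1)}$, whereas the previous lower bound had exponent $1/6$.
Since only a planar subgrid is used, the same bound holds in every dimension
$d\geq2$. It also holds for the shortest path metric of the grid, which is
equivalent to the Euclidean one.

This does not determine the growth of $\rho_N$, and a wide gap remains between
Prop.~\ref{prop:main} and the upper bound of \cite{CS}. We have made no attempt
to optimize the exponent $0.5001$. On each bent floor, our argument falls back
on the square root estimate of regime (a) in Sec.~\ref{sec:disc}. A substantial
improvement might come from applying the whole argument recursively in the
coordinates of that floor. We have not been able to carry this out, because the
rescaled metrics are no longer uniformly bounded.

\appendix

\section{Proof of Lemma~\ref{lem:flat}}
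\label{sec:flat}

For a unit vector $e$, define
$$
F_j(x,e)=\av{\,d_j(\cdot,\cdot+T_je)/T_j\,}_{Q_j(x)}\in[0,2].
$$
Subdividing segments and using $d_j\leq d_{j-1}$, we get
$F_j\leq\av{F_{j-1}}_{Q_j}+C/\Gamma$. Put
$$
\alpha_j=\E(F_{j-1}-F_j)^2,\qquad\beta_j=\E F_{j-1}-\E F_j .
$$
Then $\beta_j\geq-C/\Gamma$ and
$\alpha_j\leq\E F_{j-1}^2-\E F_j^2+C/\Gamma$. By telescoping,
$\sum_j(\alpha_j+|\beta_j|)\leq C$ for every $e$.

Let $z\neq z'$ be points of $\zeta^2\ell\,\Z^2\cap B(0,4\ell/\zeta)$, and write
$z'-z=\ell'e$. There are $O(\zeta^{-12})$ such pairs, and their directions do
not depend on $j$. Set
$$
X(x)=d_{j-1}(x+z,x+z')/\ell' .
$$
Let $\bar X(x)$ be the mean of $X(x+\xi)$ over $|\xi|\leq\zeta^4\ell'$, so that
$|X-\bar X|\leq C\zeta^4$. Let $Z(x)$ be the mean of
$F_{j-1}(x+z+\xi+se,e)$ over the same $\xi$ and over $0\leq s\leq\ell'$. We
have three estimates.
\begin{itemize}
\item $\bar X\leq Z+\epsilon^5$. This follows by subdividing into segments of
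length $T_{j-1}$, since $\zeta^4\ell'\geq\Gamma S_{j-1}$.
\item $\E\bar X\geq\E F_j-\epsilon^5$. This follows by subdividing a segment of
length $T_j$ into segments of length $\ell'$. Thus
$\E(Z-\bar X)\leq\beta_j+\epsilon^5$.
\item $\E(Z-F_j)^2\leq\alpha_j+C\epsilon^5$. This follows from Jensen's
inequality, since $B(x,10\ell/\zeta)\subset Q_j(x)$ with probability at least
$1-\epsilon^5$.
\end{itemize}
By the inequalities of Markov and Chebyshev,
$$
\Prob\big(|X-F_j|>\zeta^3\big)\leq C\zeta^{-6}(\alpha_j+|\beta_j|+\epsilon^5).
$$
Declare $x$ to be $(j,\ell)$-flat if $B(x,10\ell/\zeta)\subset Q_j(x)$ and
$|X-F_j|\leq\zeta^3$ for all pairs. Summing over the pairs and over
$j\leq L\leq\epsilon^{-2}$ bounds the total failure probability by
$C\zeta^{-18}\leq\zeta^{-20}$.

For $Q=Q_j(x)$, let $F$ be the positively homogeneous extension of
$\min\{F_j(x,\cdot),1\}$, and let $\nn_Q$ be the largest sublinear function
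below $F$. Suppose that $x$ is flat. By Lemma~\ref{lem:metric}, $d_{j-1}$ and
$F$ are Lipschitz up to rounding errors. Passing from the net to all points,
$$
|d_{j-1}(x',x'')-F(x''-x')|\leq C\zeta^2\ell
\qquad\text{for }x',x''\in B(x,4\ell/\zeta).
$$
Let $x',x''\in B(x,\ell/\zeta)$. A boundary point of the convex hull of
$\{F\leq1\}$ is a convex combination of two points of this set. Hence
$$
\nn_Q(x''-x')=F(x^*-x')+F(x''-x^*)
$$
for some $x^*$. As $0.98|\cdot|\leq F\leq|\cdot|$, this point lies in
$B(x,4\ell/\zeta)$. The triangle inequality gives
$d_{j-1}(x',x'')\leq\nn_Q(x''-x')+C\zeta^2\ell$, and the reverse inequality
follows from $\nn_Q\leq F$. This proves the first statement.

For a function $u$, take $F_j=\av{\nabla u}_{Q_j}\cdot e$ and
$X=(u(x+z')-u(x+z))/\ell'$. Then $(F_j)$ is a bounded martingale, so
$\sum_j\alpha_j\leq C$. Moreover $|\bar X-Z|\leq\epsilon^5$ whenever
$B(x,10\ell/\zeta)\subset Q_j(x)$. The same argument applies, and no
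convexification is needed. \qed

\end{document}
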